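# The joint Hausdorff and packing spectrum of a prevalent wavelet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esser and Jaffard computed the generic Hausdorff spectrum of the upper growth rate of the terms of a wavelet series with Besov coefficients, under a covering hypothesis on the wavelets. We remove that hypothesis and compute a finer object: the joint spectrum of the lower and upper rates of divergence or convergence of the partial sums, for both Hausdorff and packing dimension. The packing spectrum is an explicit function, nonlinear when $0<sp<d$. It is an upper bound for every sequence and is attained by a prevalent one. In particular, we obtain the optimal packing bound in the range where Bayart showed that the linear bound fails.

## 1. Setting and results

Logarithms are in base 2. We write $|x|$ for the sup norm on $\mathbb R^d$, $|E|$ for Lebesgue measure, and $\mathcal D_j$ for the half-open dyadic cubes of side $2^{-j}$.

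A *wavelet system* is given by real or complex measurable functions $\psi^{(1)},\dots,\psi^{(N)}$, defined everywhere on $\mathbb R^d$, with $|\psi^{(i)}(x)|\le C_A(1+|x|)^{-A}$ for every $A$. It is *nontrivial* if some $\psi^{(i)}$ is not zero almost everywhere.

Fix $s\in\mathbb R$, $0<p<\infty$ and $0<q\le\infty$, and put
$$\tau=d/p-s .$$
The space $b^{s,q}_p$ consists of the sequences $c=(c^{(i)}_{j,k})$, $j\ge0$, $k\in\mathbb Z^d$, for which
$$\varepsilon_j(c)=2^{-\tau j}\Big(\sum_{i,k}|c^{(i)}_{j,k}|^p\Big)^{1/p}$$
belongs to $\ell^q$. Define
$$Q_jc(x)=\sum_{i,k}c^{(i)}_{j,k}\psi^{(i)}(2^jx-k),\qquad P_Jc=\sum_{j<J}Q_jc,\qquad R_Jc=\sum_{j\ge J}Q_jc .$$
Let $T_J(x)=|R_Jc(x)|$ if $\sum_jQ_jc(x)$ converges, and $T_J(x)=\max(1,|P_Jc(x)|)$ otherwise. The lower and upper rates are
$$\underline\beta_c(x)=\liminf_{J\to\infty}\frac{\log T_J(x)}J,\qquad \overline\beta_c(x)=\limsup_{J\to\infty}\frac{\log T_J(x)}J .$$
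They never have strictly opposite signs. The exponent of Esser and Jaffard is
$$\delta_c(x)=\limsup_{j\to\infty}\frac1j\log\sup_{i,k}|c^{(i)}_{j,k}\psi^{(i)}(2^jx-k)| .$$

A set is *prevalent* if it contains a Borel set $\mathcal G$ such that, for some random element $g$ with compactly supported law, $\mathbb P(f+g\in\mathcal G)=1$ for every $f$. Countable intersections of prevalent sets are prevalent [HSY].

### Previous results

Aubry [A] bounded the Hausdorff dimension of the divergence sets in $L^p$. To my knowledge, the best later results are the following.

* **Esser and Jaffard** [EJ] assume the *dyadic covering property*: for some $C_0>0$, finitely many sets $\{x:|\psi^{(i)}(2^jx-k)|\ge C_0\}$, $j>0$, cover $[0,1)^d$. They prove that, for prevalent, residual and lineable sets of sequences, $\{\delta_c=b\}$ has Hausdorff dimension $d-sp-pb$ in every open set, for all $b\in[-s,\tau]$. They also obtain $\delta_c\ge-s$ everywhere, with equality almost everywhere.
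* **Bayart and Heurteaux** [BH] treat the Haar basis in $L^2$. They prove $\dim_P\{\underline\beta\ge a\}\le1-2a$ for $0<a\le1/2$ and construct a function for which this is sharp.
* **Bayart** [B, Theorems 1.1 and 1.2] treats smooth, compactly supported orthonormal wavelets, with $s\ge0$ and $1\le p,q<\infty$. For $b\ne0$ he proves that $\dim_H\{\overline\beta=b\}=d-sp-pb$ on a prevalent and residual set. He also proves $\dim_P\{\underline\beta=\overline\beta=b\}\le d-sp-pb$, and constructs one function attaining this value for both dimensions.
* By [B, Theorem 1.3], the bound $\dim_P\{\underline\beta\ge a\}\le d-sp-pa$ holds when $sp>d$, but **fails** for some functions when $d=1$ and $0<sp<1$. That theorem does not give the optimal bound.

### New results

Let $\mathcal T=\{(a,b):-s\le a\le b\le\tau,\ ab\ge0\}$. Define $\Pi$ on $\mathcal T$ as follows. If $0<sp<d$,
$$
\Pi(a,b)=\begin{cases}
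d\,\dfrac{b(\tau-a)}{\tau b+sa},&0<a\le b,\\[2mm]
d\,\dfrac{a(\tau-b)}{\tau a+sb},&a\le b<0,\\[2mm]
d,&ab=0.
\end{cases}\tag{1}
$$
In the *critical case* $sp=d$, $b=0$,
$$
\Pi(a,0)=\begin{cases}
p|a|,&q\le\min(1,p),\\[1mm]
\dfrac{dq|a|}{d+(q-p)|a|},&p<q\le1,\\[2mm]
d,&q>1.
\end{cases}\tag{2}
$$
In all other cases, $\Pi(a,b)=d-sp-pa$.

**Theorem 1.**

(i) *For every wavelet system, every $c\in b^{s,q}_p$ and every $(a,b)\in\mathcal T$, we have $\delta_c,\overline\beta_c\le\tau$ and*
$$\dim_H\{\max(\delta_c,\overline\beta_c)\ge b\}\le d-sp-pb,\qquad 
\dim_P\{a\le\underline\beta_c\le\overline\beta_c\le b\}\le\Pi(a,b).$$

*If the system is nontrivial, a prevalent $c\in b^{s,q}_p$ has the following two properties.*

(ii) *For all $(a,b)\in\mathcal T$ and all nonempty open sets $U$, the set*
$$E=\{x\in U:\ \underline\beta_c(x)=a,\ \ \overline\beta_c(x)=\delta_c(x)=b\}$$
*is nonempty, and*
$$\dim_HE=d-sp-pb,\qquad \dim_PE=\Pi(a,b).$$

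(iii) *$\underline\beta_c=\overline\beta_c=\delta_c=-s$ almost everywhere.*

The Hausdorff bound in (i) is essentially in [A, EJ, B], and the known cases of the packing bound were listed above. Besides giving the joint spectrum, Theorem 1 improves the earlier results in three ways.

1. **No structural hypothesis on the wavelets.** The spectra of [EJ] and [B] hold without the covering property, continuity, compact support or orthogonality. Nontriviality is necessary for (iii).

2. **Prevalence for exact rates.** For $b\neq0$, the equalities
$$\dim_H\{\underline\beta_c=\overline\beta_c=b\}=\dim_P\{\underline\beta_c=\overline\beta_c=b\}=d-sp-pb$$
were known for specially constructed functions. They hold for a prevalent one.

3. **The optimal packing bound.** If $0<sp<d$ and $0<a\le\tau$, then every $c$ satisfies
$$\dim_P\{\underline\beta_c\ge a\}\le \frac{d\,\tau(\tau-a)}{\tau^2+sa},$$
with equality for prevalent $c$. For $d=1$, $p=2$, $s=1/4$, this is $(1-4a)/(1+4a)$, whereas the linear formula gives $(1-4a)/2$. For $-s\le a<0$, the set $\{\underline\beta_c=a\}$ prevalently has packing dimension $d$.

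The other two notions of genericity in [EJ] can also be treated without the covering property.

**Theorem 2.** *Let the system be nontrivial.*

(a) *There is a closed subspace of $b^{s,q}_p$, isomorphic to $\ell^p$, all of whose nonzero elements satisfy Theorem 1(ii).*

(b) *If $q<\infty$, a residual set of $c$ satisfies $\dim_H\{x\in U:\delta_c=\overline\beta_c=b\}=d-sp-pb$ for all $b\in[-s,\tau]$ and all nonempty open $U$.*

We make no claim about rates below $-s$. The everywhere inequality $\delta_c\ge-s$ does need a hypothesis: it fails for the Schauder system [EJ].

For sufficiently smooth orthonormal wavelets, $B^{s,q}_p(\mathbb R^d)\simeq\ell^p\oplus b^{s,q}_p$, and the first summand does not affect the exponents. The theorems therefore apply to wavelet expansions of Besov functions.

**Method.** Using a random series to prove prevalence follows [EJ]. Forcing a wavelet to be positive on a Cantor set is an idea from [B]. Coding a tree inside a compact set of positive measure is adapted from the proof of the Kučera–Gács theorem [G]. The main additional idea is to randomize the *positions* of the coefficients. Any fixed sequence is then negligible on an uncountable family of Cantor measures simultaneously.

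We use two standard facts [F, Chapter 2].

* **(D1)** Packing dimension is countably stable, and $\dim_PE\le\limsup_t t^{-1}\log N_t(E)$, where $N_t(E)$ counts the cubes of $\mathcal D_t$ meeting $E$.
* **(D2)** Let $\mu$ be a finite measure and $E$ a Borel set with $\mu(E)>0$. If $\liminf_{r\to0}\log\mu(B(x,r))/\log r\ge\alpha$ on $E$, then $\dim_HE\ge\alpha$. With $\limsup$ in place of $\liminf$, one gets $\dim_PE\ge\alpha$.

## 2. Upper bounds

Fix $L=|\tau|+d/p$ and $A=d+d/p+2L+1$. Put
$$M_jc(x)=\sum_{i,k}|c^{(i)}_{j,k}|(1+|2^jx-k|)^{-A},\qquad M_jc(S)=\sup_{x\in S}M_jc(x).$$
The sum of the moduli of the terms of $Q_jc(x)$ is at most $CM_jc(x)$. For all $j,t\ge0$,
$$\sum_{\lambda\in\mathcal D_t}M_jc(\lambda)^p\le C\varepsilon_j(c)^p\,2^{\phi_t(j)},\qquad 
\phi_t(j)=p\tau j+d(t-j)_+=\max(p\tau j,\ dt-spj).\tag{3}$$
For $t=j$, this holds because convolution with $(1+|k|)^{-A}\in\ell^{\min(1,p)}(\mathbb Z^d)$ is bounded on $\ell^p$. For $t<j$, bound a maximum over subcubes by a sum. For $t>j$, each cube of $\mathcal D_j$ contains $2^{d(t-j)}$ cubes of $\mathcal D_t$.

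**Hausdorff dimension.** Let $\delta_c^*(x)=\limsup_j j^{-1}\log M_jc(x)$. Summing geometric series and using (3) gives $\max(\delta_c,\overline\beta_c)\le\delta^*_c\le\tau$.

For $b'<b\le\tau$, at most $C2^{p(\tau-b')j}$ cubes of $\mathcal D_j$ satisfy $M_jc(\lambda)\ge2^{b'j}$. A point with $\delta_c^*\ge b$ lies in such cubes for infinitely many $j$. Hence
$$\dim_H\{\delta^*_c\ge b\}\le p(\tau-b)=d-sp-pb.\tag{4}$$

**Packing dimension when $ab>0$.** Take $a'<a$ and $b'>b$, both with the sign of $a$. Write $S_J=P_Jc$ if $a>0$, and $S_J=R_Jc$ if $a<0$. By (D1), it suffices to estimate $N_t(E')$, where $J_0$ is fixed and
$$E'=\{x:2^{a'J}\le|S_J(x)|\le2^{b'J}\text{ for all }J\ge J_0\}.$$

Let $y$ have the sign of $a$, with $|y|$ large, and let $[u,v]$ be the interval with endpoints $y/a'$ and $y/b'$. There are integers $J=y/a'+O(1)$ and $J'=y/b'+O(1)$ such that $|S_J|\ge2^y$ and $|S_{J'}|\le2^{y-1}$ on $E'$. So each $x\in E'$ has an index $j\in[u-C,v+C]$ with $M_jc(x)\ge2^y/(C|y|)$. By (3),
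$$\log N_t(E')\le\max_{[u,v]}\phi_t-py+O(\log|y|).$$

If $s\le0$, then $a>0$ and $\phi_t$ is nondecreasing. If $\tau\le0$, then $a<0$ and $\phi_t$ is nonincreasing. In both cases take $y=a't$. The maximum is $\phi_t(t)$, and $\log N_t(E')\le p(\tau-a')t+O(\log t)$.

If $s,\tau>0$, choose $y$ so that $p(\tau v+su)=dt$. Then $\max_{[u,v]}\phi_t=p\tau v$, and
$$\log N_t(E')\le dt\,\frac{\tau v-y}{\tau v+su}+O(\log t).$$
Here $(u,v)=(y/b',y/a')$ if $a>0$, and $(u,v)=(y/a',y/b')$ if $a<0$. Letting $a'\to a$ and $b'\to b$ gives $\Pi(a,b)$ in every case.

**Packing dimension when $ab=0$.** We have $\Pi=d$ unless $\tau=b=0$ and $q\le1$. In that case the series converges everywhere. Put $r=\max(p,q)$. Then, uniformly in $t$,
$$\sum_{\lambda\in\mathcal D_t}\Big(\sum_{j\ge t}M_jc(\lambda)\Big)^r\le C.$$
This follows from (3) and $\ell^p\subset\ell^r$, using Minkowski's inequality if $r\ge1$ and subadditivity of $z\mapsto z^r$ if $r<1$.

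Let $\alpha>|a|$ and $E'=\{x:|R_Jc(x)|\ge2^{-\alpha J}\text{ for all }J\ge J_0\}$. For large $t$ put $u=\lfloor dt/(d+(r-p)\alpha)\rfloor$. At each $x\in E'$, either $\sum_{j\ge t}M_jc(x)\ge2^{-\alpha u}/C$, or $M_jc(x)\ge2^{-\alpha u}/(Ct)$ for some $j\in[u,t)$. Thus
$$N_t(E')\le C2^{r\alpha u}+Ct^{p+1}2^{p\alpha u+d(t-u)}\le Ct^{p+1}2^{r\alpha u}.$$
Letting $\alpha\to|a|$ gives (2). This proves Theorem 1(i).

## 3. A random tree of coefficients

From now on the system is nontrivial. We may renumber the generators, multiply one by a nonzero scalar, and translate it by an integer vector, since these operations correspond to automorphisms of $b_p^{s,q}$. So we assume that $\psi=\psi^{(1)}$ satisfies
$$\operatorname{Re}\psi\ge1\quad\text{on a compact set }G\subset(0,1)^d\text{ with }|G|>0 .$$
Call $j$ a *visit time* of $x$ if $2^jx\in G+\mathbb Z^d$. By Birkhoff's theorem for the doubling map of the torus, the visit times of almost every $x$ have density $|G|$.

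Fix a dyadic cube $U$ of side at most 1. By (i) and countable intersection, it suffices for (ii) to prove nonemptiness and the lower bounds in this $U$.

### Scales

**Lemma 3.** *There are a compact set $X\subset U$ of positive measure, positive integers $t_0<t_1<\cdots$, and positive integers $h_n$ such that, with*
$$\ell_n=t_{n+1}-t_n,\qquad H_n=\sum_{m<n}h_m,\qquad \rho_n=|X|\prod_{m\le n}(2h_m+2)^{-1},$$
*the following hold.*

* **(S1)** *Every $x\in X$ has a visit time in each interval $[t_n,t_n+h_n]$.*
* **(S2)** *$n\log t_n=o(h_n)$, $\ h_n=o(\ell_n)$, $\ \ell_n=o(H_n)$ and $H_n=o(t_n)$.*
* **(S3)** *For all $n$: $\ell_{n+1}\le2\ell_n$, $\ h_{n+1}\le2h_n$, $\ 9h_n\le\ell_n$ and $\rho_{n+1}\ge2^{-h_n}$.*

*Proof.* By Egorov's theorem, the frequencies of visits converge uniformly on some compact $X\subset U$ of positive measure. So there is a nonincreasing function $\eta(t)\to0$, with $\eta(t)\ge1/\log t$, such that for large $t$ every $x\in X$ has a visit time in $[t,t+\eta(t)^3t]$.

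Start from a large $t_0$ and put
$$\eta_n=\eta(t_n),\qquad \ell_n=\lceil\eta_n^2t_n\rceil,\qquad h_n=\lceil\eta_n^3t_n\rceil .$$
This gives (S1). Since $t_{n+1}\le2t_n$, it also gives the first two inequalities of (S3).

From $t_n\ge(1+\eta_n^2)^n$ we get $n=O(\log^3t_n)$, while $h_n\ge t_n/\log^3t_n$. Also $h_n\sim\eta_n\ell_n$, so $H_n=o(t_n)$. Finally $H_n\ge\frac12\eta_n(t_n-t_0)$, so $\ell_n=o(H_n)$. This proves (S2).

The last two inequalities of (S3) follow from (S2) for large $n$. Discard finitely many initial terms and renumber. This preserves (S2) and can only increase the remaining $\rho_n$. ∎

In particular $t_{n+1}/t_n\to1$. Put $I_n=[t_n,t_{n+1})\cap\mathbb Z$ and $e_n=d\ell_n-9dh_n\ge0$.

### Words

Let $W_n$ be the set of words $\zeta$ of length $n$ whose letters, numbered $m=0,\dots,n-1$, have the form
$$(w_{m+1},\omega_m,z_m),\qquad w_{m+1}\in\{0,1\},\quad \omega_m\in\{1,\dots,2^{h_m}\},\quad z_m\in\{1,\dots,2^{w_me_m}\},$$
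with the convention $w_0=0$. The bit $w_m$ decides whether step $m$ branches. It is recorded one letter in advance, which matters in Lemma 6.

**Lemma 4.** *To each $\zeta\in W_n$ one can attach a nonempty compact set $X_\zeta\subset X$, an integer $j(\zeta)\in[t_n,t_n+h_n]$ and a vector $k(\zeta)\in\mathbb Z^d$ such that:*

* **(T1)** *$2^{j(\zeta)}X_\zeta-k(\zeta)\subset G$.*
* **(T2)** *The children $\zeta'$ of $\zeta$ satisfy $X_{\zeta'}\subset X_\zeta$, and all have the same $j(\zeta')$.*
* **(T3)** *$\operatorname{dist}(X_\zeta,X_{\zeta'})\ge2^{h_n-t_n}$ for distinct $\zeta,\zeta'\in W_n$.*

*Proof.* Suppose that a compact set $Y\subset X$ lies in $\lambda\in\mathcal D_{j_0}$, with $j_0\le t_n$ and $|Y|\ge\rho_{n-1}|\lambda|$, where $\rho_{-1}=|X|$. By (S1), some $j\in[t_n,t_n+h_n]$ is a visit time for a subset of $Y$ of measure at least $2\rho_n|\lambda|$. Hence at least $\rho_n2^{d(j-j_0)}$ of the compact sets
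$$Y_k=Y\cap2^{-j}(k+G)$$
have measure at least $\rho_n2^{-dj}$. Among these, keep the ones whose $k$ lies in a most populated residue class modulo $2^{2h_n+1}$. They are at mutual distance at least $2^{h_n-t_n}$, and each satisfies our hypothesis with $n+1$ in place of $n$.

For $n=0$, apply this to $Y=X$ with $j_0=0$, and attach one retained set to the empty word. For $n\ge1$, apply it to each $X_\zeta$, $\zeta\in W_{n-1}$, with $j_0=j(\zeta)$. By (S3), the number of retained sets is at least
$$2^{-h_{n-1}+d(\ell_{n-1}-h_{n-1})-d(2h_n+1)}\ge2^{d\ell_{n-1}-7dh_{n-1}}\ge2^{1+h_{n-1}+e_{n-1}} .$$
This is enough for all the children of $\zeta$. For words with different parents, (T3) follows by induction, because $t_n-h_n$ increases. ∎

Give the compact space $\Omega=\prod_m\{1,\dots,2^{h_m}\}$ its uniform product probability. For $\omega\in\Omega$ and a binary sequence $w$ with $w_0=0$, let $W_n(\omega)$ and $W_n(w,\omega)$ be the sets of words with these prescribed coordinates. For $\zeta\in W_n(w,\omega)$ put
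$$K(\zeta)=K_n(w)=\sum_{m<n}w_me_m .$$
Then
$$\#W_n(w,\omega)=2^{K_n(w)},\qquad\sum_{\zeta\in W_n(\omega)}2^{-K(\zeta)}=2^n.\tag{5}$$

Choosing the $z_m$ independently and uniformly defines a probability measure $\mu=\mu_{w,\omega}$ on $X$. It gives mass $2^{-K_n(w)}$ to each $X_\zeta$ with $\zeta\in W_n(w,\omega)$. By (T3), $\mu(B(x,2^{-t_n}))\le2^{-K_n(w)}$ for $x\in\operatorname{supp}\mu$. By (D2), every Borel set $E$ with $\mu(E)>0$ satisfies
$$\dim_HE\ge\liminf_n\frac{K_n(w)}{t_n},\qquad \dim_PE\ge\limsup_n\frac{K_n(w)}{t_n}.\tag{6}$$

### The random sequence

Put
$$\sigma_n=\sigma_n(w)=2^{\tau t_n-(K_n(w)+H_n/2)/p}.$$
Let $g_\omega$ have coefficient $\sigma_n(w)$ at the index $(1,j(\zeta),k(\zeta))$, for all $n$, $w$ and $\zeta\in W_n(w,\omega)$. Its other coefficients are zero. Distinct words have distinct indices.

By (5) and (S2), for large $n$ and $j\in I_n$,
$$\varepsilon_j(g_\omega)^p\le2^{p|\tau|h_n+n-H_n/2}\le2^{-H_n/4}.$$
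This decays faster than any power of $j$, uniformly in $\omega$. Each scale depends on finitely many coordinates of $\omega$, so $\omega\mapsto g_\omega$ is continuous into $b_p^{s,q}$.

Since $|\log(\sigma_{n+1}/\sigma_n)|\le L\ell_n$, (S3) gives
$$\sigma_n^-:=\min(\sigma_{n-1},\sigma_n,\sigma_{n+1})\ge2^{-2L\ell_{n-1}}\sigma_n.\tag{7}$$

Call $f\in b_p^{s,q}$ *$\omega$-negligible* if $\sup_nZ_n(f,\omega)<\infty$, where
$$Z_n(f,\omega)=2^{-p\tau t_n+3H_n/4}\sum_{\zeta\in W_n(\omega)}\ \sum_{j\in I_n}M_jf(X_\zeta)^p .$$
This condition does not involve $w$.

**Lemma 5.** *Every $f\in b_p^{s,q}$ is $\omega$-negligible for almost every $\omega$. If $\Gamma:\Omega\to b_p^{s,q}$ is continuous, then*
$$\mathcal G_\Gamma=\{c:\ c-\Gamma(\omega)\text{ is $\omega$-negligible for some }\omega\}$$
*is prevalent.*

*Proof.* The sets $X_\zeta$, $\zeta\in W_n$, lie in distinct cubes of $\mathcal D_{t_n}$. Each word belongs to $W_n(\omega)$ with probability $2^{-H_n}$. So (3) gives
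$$\mathbb E\,Z_n(f,\cdot)\le C_f\,\ell_n2^{p|\tau|\ell_n-H_n/4},$$
which is summable by (S2). This proves the first assertion. It follows that $f+\Gamma(\omega)\in\mathcal G_\Gamma$ almost surely.

Each $Z_n$ is continuous, so $\{(c,\omega):\sup_nZ_n(c-\Gamma(\omega),\omega)\le B\}$ is closed for each integer $B$. Its projection on the first factor is closed, because $\Omega$ is compact. Hence $\mathcal G_\Gamma$ is an $F_\sigma$ set. ∎

**Lemma 6.** *Let $f$ be $\omega$-negligible, let $c=f+g_\omega$, and let $w$ be arbitrary. For $x\in\operatorname{supp}\mu_{w,\omega}$, let $\zeta_n\in W_n$ be the word with $x\in X_{\zeta_n}$. For $\mu_{w,\omega}$-almost every $x$, the following hold for all large $n$ and all $J\in I_n$.*

(a) *The term of the series attached to $\zeta_n$ and the block $Q_{j(\zeta_n)}c(x)$ both have real part at least $\sigma_n/2$. All terms with scale in $I_n$ are $O(\sigma_n)$.*

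(b) *If $\sum\sigma_m=\infty$, the series diverges at $x$, and*
$$\tfrac14\sum_{m<n}\sigma_m\le\operatorname{Re}P_Jc(x)\le|P_Jc(x)|\le C\sum_{m\le n}\sigma_m .$$

(c) *If $\sum\sigma_m<\infty$, the series converges at $x$, and*
$$\tfrac14\sum_{m>n}\sigma_m\le\operatorname{Re}R_Jc(x)\le|R_Jc(x)|\le C\sum_{m\ge n}\sigma_m .$$

*Proof.* We first bound the terms of $f$. By the definitions,
$$\int\sum_{j\in I_n}\big(M_jf/\sigma_n\big)^p\,d\mu_{w,\omega}\le2^{-H_n/4}Z_n(f,\omega).$$
By Markov's inequality and Borel–Cantelli, almost every $x$ satisfies $M_jf(x)\le2^{-H_n/(8p)}\sigma_n$ for all large $n$ and all $j\in I_n$. By (S2) and (7),
$$\sum_{j\in I_n}M_jf(x)=o(\sigma_n^-).$$

Now consider $g_\omega$. By (T1), the term attached to $\zeta_n$ has real part at least $\sigma_n$. Its modulus is at most $C\sigma_n$.

For $1\le m\le n$, let $V_m$ be the set of words $\zeta\in W_n(\omega)$ whose longest common prefix with $\zeta_n$ has length $m-1$. Such a word has the same bits $w_0,\dots,w_{m-1}$ as $\zeta_n$. Its coefficient is therefore at most $\sigma_n2^{d(t_n-t_m)/p}$.

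Choose $y_\zeta\in X_\zeta$. By (T1), $1+|2^{j(\zeta)}x-k(\zeta)|\ge2^{t_n}|x-y_\zeta|$. By (T3), the points $2^{t_n}y_\zeta$, $\zeta\in V_m$, are 1-separated and lie at distance at least $R=2^{t_n-t_m+h_m}$ from $2^{t_n}x$. The moduli of the terms attached to $V_m$ therefore sum to at most
$$C\sigma_n2^{d(t_n-t_m)/p}R^{d-A}\le C\sigma_n2^{-(2L+1)(t_n-t_m)-h_m}.$$
For $m=n$ this is $o(\sigma_n)$, and by (T2) these terms all have scale $j(\zeta_n)$. The sum over $m<n$ is $O(\sigma_n2^{-(2L+1)\ell_{n-1}})$, which is $o(\sigma_n^-)$ by (7).

This proves (a), together with
$$|Q_{j(\zeta_n)}c(x)|\le C\sigma_n,\qquad\sum_{j\in I_n,\ j\ne j(\zeta_n)}|Q_jc(x)|=o(\sigma_n^-).$$
Summing over the intervals $I_m$ gives (b) and (c). In the interval $I_n$ containing $J$, the main block has positive real part if it is included, and the other blocks are absorbed by $\sigma_{n-1}$ or $\sigma_{n+1}$. ∎

## 4. Realizing the pairs $(a,b)$

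Fix $c=f+g_\omega$ with $f$ $\omega$-negligible. By Lemma 5, such sequences form a prevalent set. The rest of this section is deterministic, so it applies to all $(a,b)$ simultaneously.

A *profile* is a continuous piecewise linear function $F$ on $[0,\infty)$ with $F(0)=0$ and slopes in $[-s,\tau]$. Then $\kappa(t)=p(\tau t-F(t))$ has slopes in $[0,d]$. Define $w$ by $w_0=0$ and, for $m\ge1$,
$$w_m=1\iff d\sum_{i<m}w_i\ell_i<\kappa(t_m)<\kappa(t_{m+1}).\tag{8}$$
The errors $\Delta_m=d\sum_{i<m}w_i\ell_i-\kappa(t_m)$ satisfy $|\Delta_1|\le dt_1$ and $|\Delta_{m+1}|\le\max(|\Delta_m|,d\ell_m)$ for $m\ge1$. By (S2),
$$K_n(w)=\kappa(t_n)+o(t_n),$$
uniformly in $F$. Hence there is a function $\theta$, independent of $F$, with $\sqrt t\le\theta(t)=o(t)$ and
$$|\log\sigma_n-F(t)|\le\theta(t)\qquad(t_n\le t\le t_{n+1}).\tag{9}$$

Write $\mu_F=\mu_{w,\omega}$. By Lemma 6(a), $\delta_c=\limsup_{t\to\infty}F(t)/t$ holds $\mu_F$-almost everywhere. By (6), Borel sets of positive $\mu_F$-measure satisfy
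$$\dim_HE\ge\liminf_{t\to\infty}\kappa(t)/t,\qquad\dim_PE\ge\limsup_{t\to\infty}\kappa(t)/t.\tag{10}$$

The dimension bounds depend on $F$, while the next lemma shows that the partial sums depend only on a monotone envelope of $F$. This difference produces the nonlinear formula (1).

**Lemma 7.** *Let $\Phi$ be a monotone profile with $\theta=o(|\Phi|)$. Suppose that $F\le\Phi$, with equality outside a union of disjoint bounded open intervals on each of which $\Phi$ is constant. Then $\log T_J(x)=\Phi(J)+o(J)$ for $\mu_F$-almost every $x$.*

*Proof.* Suppose $\Phi$ is nondecreasing. By (9), $\log\sum_{m\le n}\sigma_m\le\Phi(t_n)+o(t_n)$. There is $t\le t_{n-1}$, tending to infinity with $n$, such that $F(t)=\Phi(t)=\Phi(t_{n-1})$. By (9), some $m<n$ then satisfies $\log\sigma_m\ge(1-o(1))\Phi(t_{n-1})$. Apply Lemma 6(b).

Suppose $\Phi$ is nonincreasing. For small $\epsilon>0$ and large $n$, (9) gives
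$$\sum_{m\ge n}\sigma_m\le\sum_{m\ge n}2^{(1-\epsilon)\Phi(t_m)}\le2^{(1-2\epsilon)\Phi(t_n)}\sum_m2^{\epsilon\Phi(t_m)}.$$
The last series converges, since $\Phi(t)\le-\sqrt t$ eventually. There is also $t\ge t_{n+1}$ with $F(t)=\Phi(t)=\Phi(t_{n+1})$. So some $m>n$ satisfies $\log\sigma_m\ge(1+o(1))\Phi(t_{n+1})$. Apply Lemma 6(c). ∎

Now fix $(a,b)\in\mathcal T$.

**Case $s<0$ or $\tau<0$.** Here $0\notin[-s,\tau]$. Let $F=\Phi$ have slope $a$ on $[0,1]$, and slopes alternately $a$ and $b$ on the intervals $[\nu!,(\nu+1)!]$. The lower and upper limits of $F(t)/t$ are $a$ and $b$. Lemma 7 and (10) give the required exponents, with lower bounds $p(\tau-b)$ and $p(\tau-a)$ for the two dimensions.

**Case $s\ge0$ and $\tau\ge0$.** Write $\{a,b\}=\{\beta,\beta'\}$ with $|\beta'|\le|\beta|$. If $\beta\ne0$, put $\beta_\nu=\beta$. If $\beta=0$, put $\beta_\nu=\beta_*/\nu$ for a fixed nonzero $\beta_*\in[-s,\tau]$.

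Starting from $v_0=0$, choose $u_\nu>\nu^2v_{\nu-1}$ so large that $\theta(t)\le t/\nu^3$ for $t\ge u_\nu$. Put
$$v_\nu=(\beta/\beta')\,u_\nu\ \text{ if }\beta'\ne0,\qquad v_\nu=\nu u_\nu\ \text{ if }\beta'=0 .$$
Let $\Phi$ have slope $\beta_\nu$ on $[v_{\nu-1},u_\nu]$ and slope $0$ on $[u_\nu,v_\nu]$. Then $\Phi(u_\nu)\sim\beta_\nu u_\nu$, so
$$\Phi(u_\nu)/u_\nu\to\beta,\qquad\Phi(v_\nu)/v_\nu\to\beta' .$$
The function $\Phi(t)/t$ is monotone between breakpoints. Its lower and upper limits are therefore $a$ and $b$. Also $|\Phi(t)|\ge t/(C\nu^2)$ on $[u_\nu,u_{\nu+1}]$, so $\theta=o(|\Phi|)$.

Let $F=\Phi$ outside the intervals $(u_\nu,v_\nu)$. On each such interval, give $F$ slope $-s$ up to
$$t_\nu^*=\frac{su_\nu+\tau v_\nu}{s+\tau}$$
and slope $\tau$ afterwards. This brings $F$ back to $\Phi$ at $v_\nu$. Thus $F\le\Phi$ and $\limsup F(t)/t=b$.

By Lemma 7, $\mu_F$-almost every point has $\underline\beta_c=a$ and $\overline\beta_c=\delta_c=b$. By (10), these points form a set of Hausdorff dimension at least $p(\tau-b)$.

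For the packing dimension, note that $\kappa$ is constant on $[t_\nu^*,v_\nu]$ and that $p(s+\tau)=d$. So
$$\frac{\kappa(t^*_\nu)}{t^*_\nu}=d\,\frac{\tau-\Phi(v_\nu)/v_\nu}{\tau+su_\nu/v_\nu}.$$
Unless $\tau=b=0$, this tends to $\Pi(a,b)$. If $\tau=b=0$, then $F=\Phi$, and (10) gives the lower bound $p|a|$.

This proves Theorem 1(ii), except for the last two lines of (2).

## 5. The critical case

Assume $\tau=b=0$ and $q>\min(1,p)$, so $s=d/p$. We add a second sequence, in which different words use different scales.

Put $r_\nu=q$ if $q\le1$, and $r_\nu=p+\nu^2$ if $q>1$. Starting from $v_0'=0$, make the following choices for $\nu=1,2,\dots$. They do not depend on $a$ or $\omega$.

1. Choose $n_\nu\ge\nu r_\nu$ such that $v_\nu:=t_{n_\nu}$ satisfies $pv_\nu/r_\nu>\nu^2v'_{\nu-1}$.
2. If $q\le1$, put $N_\nu=1$. If $q>1$, choose an integer $N_\nu$ with $(N_\nu\,\#W_{n_\nu})^{1/q}\le2^{-\nu}N_\nu$.
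3. Choose pairwise disjoint sets $\Lambda_\zeta$, $\zeta\in W_{n_\nu}$, each consisting of $N_\nu$ integers $n$ with $t_n>\nu v_\nu$.
4. Choose $n_\nu'$ larger than all these integers, and put $v_\nu'=t_{n_\nu'}$.

For $\zeta\in W_{n_\nu}(\omega)$ and $n\in\Lambda_\zeta$, let $\zeta[n]\in W_n(\omega)$ be the extension of $\zeta$ by the letters $(0,\omega_m,1)$. Let $g'_\omega$ have the coefficient
$$N_\nu^{-1}\,2^{-(K(\zeta)+2n_\nu)/r_\nu}$$
at the index attached to $\zeta[n]$, and zero elsewhere.

Each scale carries at most one nonzero coefficient. If $q\le1$, (5) shows that step $\nu$ contributes $2^{-n_\nu}$ to $\sum_j\varepsilon_j(g'_\omega)^q$. If $q>1$, step $\nu$ has norm at most $2^{-\nu}$. So $\omega\mapsto g'_\omega$ is continuous into $b^{s,q}_p$. By Lemma 5, a prevalent $c$ has the form $f+g_\omega+g'_\omega$ with $f$ $\omega$-negligible. Fix such a $c$.

Given $a\in[-s,0]$, put
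$$\alpha_\nu=\max(|a|,s/\nu),\qquad u_\nu=\frac{d\,v_\nu}{d+(r_\nu-p)\alpha_\nu}\ \ge\ \frac{pv_\nu}{r_\nu}.$$
Let $F$ have slopes $-\alpha_\nu$, $-s$ and $0$ on $[v'_{\nu-1},u_\nu]$, $[u_\nu,v_\nu]$ and $[v_\nu,v'_\nu]$ respectively. Then
$$F(u_\nu)=au_\nu+o(u_\nu),\qquad\kappa(v_\nu)=r_\nu\alpha_\nu u_\nu+o(u_\nu).$$
Hence $\kappa(v_\nu)/v_\nu\to\Pi(a,0)$; for $q>1$ this uses $r_\nu\alpha_\nu\to\infty$. By (10), it remains to check the exponents $\mu_F$-almost everywhere.

Let $x$ satisfy the conclusions of Lemma 6 for $f+g_\omega$. By (8), $w_m=0$ for $n_\nu\le m<n'_\nu$. So if $\zeta=\zeta_{n_\nu}$, then $x\in X_{\zeta[n]}$ for every $n\in\Lambda_\zeta$. Call the corresponding coefficients of $g'_\omega$ the *own* coefficients of $x$. They multiply wavelets whose real part at $x$ is at least 1. Their sum $\pi_\nu$ at step $\nu$ satisfies $\pi_\nu\le4^{-\nu}$ and
$$\log\pi_\nu=-\big(\kappa(v_\nu)+o(v_\nu)\big)/r_\nu=au_\nu+o(u_\nu).$$

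Every other term of step $\nu$ has scale $j>\nu v_\nu$ and is attached to a set at distance at least $2^{-v_\nu}$ from $x$. For $\nu\ge2$ it is therefore $O(2^{-Aj/2})$. Since $A/2>s$, for $J\in I_n$ the moduli of these terms over $j\ge J$ sum to $o(\sigma_{n+1})$.

Let $B_J$ be the sum of the own coefficients of scale at least $J$. Since $\tau=0$, we have $\sigma_{m+1}\le2^{-1/(2p)}\sigma_m$. By Lemma 6(c), the series of $c$ converges at $x$, and for large $J\in I_n$,
$$\tfrac15\sigma_{n+1}+B_J\le|R_Jc(x)|\le C(\sigma_n+B_J).$$
Therefore $\log T_J(x)=\max(F(J),\log B_J)+o(J)$. Consider three ranges of $J$.

* On $[v'_{\nu-1},u_\nu]$, we have $F(J)\ge-sv_{\nu-1}-\alpha_\nu J=aJ+o(J)$.
* On $[u_\nu,\nu v_\nu]$, we have $\log B_J\ge\log\pi_\nu\ge aJ+o(J)$.
* On $[\nu v_\nu,v'_\nu]$, we have $F(J)\ge-sJ/\nu$.

Thus $\underline\beta_c(x)\ge a$ and $\overline\beta_c(x)=0$. This settles $\underline\beta_c(x)$ if $a=0$. If $a<0$, take $J=\lceil u_\nu\rceil$. Then $F(J)=aJ+o(J)$ and $B_J\le\sum_{\nu'\ge\nu}\pi_{\nu'}=2^{aJ+o(J)}$, so $\underline\beta_c(x)=a$.

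Finally, adding $g'_\omega$ can only increase the real part of the term attached to $\zeta_n$. Lemma 6(a) gives $\delta_c(x)\ge\limsup F(t)/t=0$, and $\delta_c\le\tau=0$. This completes the proof of Theorem 1(ii).

## 6. The almost everywhere rate

Fix $U\in\mathcal D_0$. Let $g$ have coefficient $2^{-sj-\sqrt j}\xi_{j,k}$ at $(1,j,k)$ whenever $2^{-j}k\in U$, and zero elsewhere. The $\xi_{j,k}$ are independent and uniform on $[-1,1]$. Since $\varepsilon_j(g)\le2^{-\sqrt j}$ and each scale has finitely many nonzero coefficients, the law of $g$ has compact support.

Fix $f\in b^{s,q}_p$. By (4), almost every $x\in U$ has $\delta_f^*(x)\le-s$. Almost every $x$ also has visit times of positive density, so the ratio of consecutive visit times tends to 1. Fix such an $x$. Since $M_jg\le C2^{-sj-\sqrt j}$, all three exponents of $f+g$ at $x$ are at most $-s$.

For a visit time $j$, let $k$ satisfy $2^jx-k\in G$. The real part of any sum of terms of $f+g$ that contains the term $(1,j,k)$ is affine in $\xi_{j,k}$, with slope at least $2^{-sj-\sqrt j}$. Conditioning on the other variables, such a sum $S$ satisfies
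$$\mathbb P\big(|S|\le\epsilon\,2^{-sj-\sqrt j}\big)\le\epsilon.\tag{11}$$
Apply this to the single term, with $\epsilon=j^{-2}$. Borel–Cantelli gives $\delta_{f+g}(x)\ge-s$ almost surely.

For the lower rate there are three cases. When $s\ge0$, the series of $g$ converges absolutely.

* If $s<0$, apply (11) to $P_J(f+g)(x)$, using the last visit time before $J$ and $\epsilon=J^{-2}$.
* If $s\ge0$ and the series of $f$ converges at $x$, apply (11) to $R_J(f+g)(x)$, using the first visit time $j\ge J$ and $\epsilon=J^{-2}$.
* If $s\ge0$ and the series of $f$ diverges at $x$, so does that of $f+g$, and $\underline\beta_{f+g}(x)\ge0$.

In the first two cases $j\sim J$, and Borel–Cantelli applies. So in every case $\underline\beta_{f+g}(x)\ge-s$ almost surely.

The exponents are jointly measurable in $(c,x)$, being obtained from the coordinates and the generators by countably many operations. By Fubini's theorem, the set of $c$ for which (iii) holds in $U$ is Borel and contains $f+g$ almost surely. Intersecting over $U$ finishes the proof of Theorem 1. ∎

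## 7. Proof of Theorem 2

**(a)** Sections 3–5 use countably many constructions $\iota$: one for each dyadic cube, and a second one when Section 5 applies. Each has a continuous map $\Gamma_\iota$, whose values vanish at scale 0. Every sequence in $\bigcap_\iota\mathcal G_{\Gamma_\iota}$ satisfies (ii). The exponents are invariant under multiplication by nonzero scalars, so it is enough that, for each $\iota$, some nonzero multiple of the sequence lies in $\mathcal G_{\Gamma_\iota}$.

Take independent samples $\omega(\iota,m)$, $m\ge1$, and put $g_{\iota,m}=\Gamma_\iota(\omega(\iota,m))$. Choose deterministic constants $\lambda_{\iota,m}>0$ so small that $\sum\lambda_{\iota,m}|g_{\iota,m}|$ always converges in $b^{s,q}_p$. By Lemma 5 and independence, the following holds almost surely: for every $(\iota,m)$, this sum with the term $(\iota,m)$ omitted is $\omega(\iota,m)$-negligible for construction $\iota$. Fix such an outcome.

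For $y\in\ell^p$, let $Sy$ have the entries of $y$ as its coefficients at scale 0, and agree with $\sum_{\iota,m}y_m\lambda_{\iota,m}g_{\iota,m}$ at the other scales. Then $\|y\|_p\le\|Sy\|\le C\|y\|_p$, so $S$ is an isomorphism onto a closed subspace.

Suppose $y_m\ne0$. For every $\iota$, the sequence
$$Sy/(y_m\lambda_{\iota,m})-g_{\iota,m}$$
is dominated at positive scales, coefficient by coefficient, by a multiple of a negligible sequence. It is therefore negligible, and $Sy$ satisfies (ii).

**(b)** Fix a dyadic cube $U$ and one $\omega$. The set of $c$ such that $Z_n(c-g_\omega,\omega)<1$ for infinitely many $n$ is a $G_\delta$. It is dense, because it contains $g_\omega$ plus any finitely supported sequence.

Take $c$ in this set, $b\in[-s,\tau]$, and $F(t)=bt$. The proof of Lemma 6(a) applies along those infinitely many $n$. Since $|Q_jc|\le T_j+T_{j+1}$, it gives $\delta_c\ge b$ and $\overline\beta_c\ge b$ $\mu_F$-almost everywhere.

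By (4) and (10), each set $\{\delta_c^*\ge b'\}$ with $b'>b$ is $\mu_F$-null. Hence $\delta_c=\overline\beta_c=b$ $\mu_F$-almost everywhere, and (4) and (10) give the dimension. Intersect over $U$. ∎

## References

[A] J.-M. Aubry, *On the rate of pointwise divergence of Fourier and wavelet series in $L^p$*, J. Approx. Theory 138 (2006), 97–111.

[B] F. Bayart, *Convergence and divergence of wavelet series: multifractal aspects*, arXiv:1801.06336. Theorem numbers refer to the arXiv version.

[BH] F. Bayart and Y. Heurteaux, *Multifractal phenomena and packing dimension*, arXiv:1610.00981.

[EJ] C. Esser and S. Jaffard, *Divergence of wavelet series: A multifractal analysis*, arXiv:1701.02982.

[F] K. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.

[G] P. Gács, *Every sequence is reducible to a random one*, Information and Control 70 (1986), 186–192.

[HSY] B. Hunt, T. Sauer and J. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992), 217–238.
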